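\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\LWS}{\mathsf{LWS}}
\newcommand{\Static}{[\mathsf{Static}]\mathsf{Cup}}
\newcommand{\kAP}{k\text{-}\mathsf{AP}}
\newcommand{\Line}{\mathsf{Line}}
\newcommand{\Adv}{\mathsf{Advance}}

\title{Longest Convex Subsequence in Truly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Like Alman, Turok, Yu, and Zhang [ITCS 2024], we study dynamic programs with low-rank transitions, here for the longest convex subsequence problem: given $a_1,\ldots,a_n$, find as many points $(i,a_i)$ as possible that form a convex chain. The fastest algorithm previously known is the $O(n^2)$ sweep of Edelsbrunner and Guibas [STOC 1986], which also handles arbitrary points in the plane.

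We show that the quadratic bound can be beaten for sequences, and conditionally cannot be beaten for arbitrary points. For sequences of polynomially bounded integers, we give a deterministic $O(n^{7/4}\log^3 n)$ time algorithm. For planar points with polynomially bounded integer coordinates, we prove that a truly subquadratic algorithm would refute the $k$-AP hypothesis on detecting arithmetic progressions. As an application, the Hamming distance from a sequence to convexity can be computed exactly in truly subquadratic time.
\end{abstract}

\section{Introduction}

A dynamic programming (DP) algorithm fills in a table, and most ways of speeding it up reduce the time spent per entry. Once that time is constant, a harder question remains: is the table itself necessary?

We consider this question for the second-order analogue of longest increasing subsequence. Given $a_1,\ldots,a_n$, write $s(i,j)=(a_j-a_i)/(j-i)$ for $i<j$. Indices $i_1<\cdots<i_t$ form a \emph{convex subsequence}, or \emph{cup}, if
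\[
s(i_1,i_2)<s(i_2,i_3)<\cdots<s(i_{t-1},i_t).
\]
For instance, in $(4,1,3,0,5,1,4)$ the indices $1,2,4,6,7$ form a cup with slopes $-3,-\frac12,\frac12,3$. Cups are defined in the same way for any planar point set, where they go back to Erd\H{o}s and Szekeres~\cite{ES35}.\footnote{Some textbook exercises use the name ``convex subsequence'' for a different notion, which ignores the gaps between the chosen indices.}

The natural DP lets $T[j,l]$ be the size of the longest cup ending with $j,l$. Then
\[
T[j,l]=\max\Bigl(\{2\}\cup\bigl\{T[i,j]+1: i<j,\ w[i,j,l]>0\bigr\}\Bigr),
\qquad
w[i,j,l]=\det\begin{pmatrix}1&i&a_i\\1&j&a_j\\1&l&a_l\end{pmatrix}.
\]
Recurrences of this kind were used by Chv\'atal and Klincsek~\cite{CK80} to find largest convex polygons. Edelsbrunner and Guibas~\cite{EG89} find a longest cup in $O(n^2)$ time, which is constant time per entry, by sweeping the dual line arrangement. Later work on longest convex chains also uses quadratic algorithms~\cite{AB09,DDM19}. We know of no truly subquadratic algorithm, even for integer sequences, and of no conditional lower bound. In contrast, a longest increasing subsequence can be found in $O(n\log n)$ time~\cite{Fre75}.

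\subsection{Least Weight Subsequence Problems and Low Rank}

K\"unnemann, Paturi, and Schneider~\cite{KPS17} studied the Least Weight Subsequence ($\LWS$) recurrence with succinctly given weights. Alman, Turok, Yu, and Zhang~\cite{ATYZ24} extended this study to tables with several dimensions and obtained polynomial speedups when the transition tensor has constant rank. Their method has two parts. First, the table is cut into \emph{bands}, and divide and conquer reduces the DP to \emph{static} problems that carry known values from one band to the next. Second, low rank turns each static problem into low-dimensional geometry.

Our tensor $w$ is a $3\times3$ determinant, so it has rank at most $6$, and our algorithm has a similar outline. The theorems of~\cite{ATYZ24} do not suffice, however, since those algorithms compute every table entry and our table already has $\Theta(n^2)$ entries. We therefore cut the table by \emph{slope}. A band consists of the entries $(i,j)$ for which $s(i,j)$ lies in a given interval. We will cross a band while storing one number per index, without visiting most of its entries.

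\subsection{Main Results and Proof Structure Overview}

\subsubsection{An Algorithm for Sequences}

\begin{theorem*}[Theorem~\ref{thm:main}]
A longest convex subsequence of $n$ integers in $[-W,W]$ can be found deterministically in $O(n^{7/4}\log^2 n\cdot\log(nW))$ time.
\end{theorem*}

The main step is an algorithm for the static problem (Theorem~\ref{thm:static}). Suppose that $m$ indices carry \emph{arbitrary} integer DP values, and that every cup among them with slopes in the band has size at most $K$. We carry all values across the band in $O(mK\log n)$ time, although the band may have $\Theta(m^2)$ entries. The reason is that the relation ``the slope from $i$ to $j$ lies in the band'' is transitive. A two-dimensional dominance computation therefore predicts each output up to an additive $K$, and only indices with similar predictions need to interact.

We then divide each band into cells of at most $n^{3/4}$ indices. Longest cups of different cells barely overlap, so $K$ is $O(\sqrt n)$ in all but a few cells. The even spacing of the indices keeps the total size of the cells small.

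\subsubsection{Hardness for Planar Point Sets}

Some assumption on the spacing appears to be necessary.

\begin{theorem*}[Theorem~\ref{thm:hard}]
Suppose that a longest cup among $n$ planar points with polynomially bounded integer coordinates can be found in $O(n^{2-\varepsilon})$ time. Then, for every fixed $k$, a $k$-term arithmetic progression among $n$ polynomially bounded integers can be detected in $O(n^{2-\varepsilon/2})$ time.
\end{theorem*}

The 3SUM hypothesis was recently refuted~\cite{AV26}, and Fischer~\cite{Fis26} has proposed the $\kAP$ hypothesis as a replacement for it in geometric lower bounds. Under this hypothesis, the exponent of the Edelsbrunner--Guibas algorithm is optimal for point sets. Our reduction uses two trees of short cups to force the middle of any long cup to be nearly straight, with a slope from a prescribed list.

We do not know whether the exponent $7/4$ is optimal, or whether the factor $\log W$ can be removed for real-valued sequences.

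\subsection{Organization}

Section~\ref{sec:prelim} defines bands, the static problem, and the hypothesis. Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:hard} the lower bound. Section~\ref{sec:app} gives applications to the distance to convexity and to unevenly spaced data.

\section{Preliminaries}\label{sec:prelim}

We use the word RAM with words of $\Omega(\log(nW))$ bits and assume $n\ge3$. Our algorithms manipulate only rationals with $O(\log(nW))$ bits.

\subsection{Slopes and Dual Lines}

We repeatedly use the following \emph{averaging property}: for $i<j<l$, the slope $s(i,l)$ is an average of $s(i,j)$ and $s(j,l)$ with positive weights.

\begin{lemma}\label{lem:generic}
Let $a_1,\ldots,a_n$ be integers. Neither of the sequences $n^3a_i-i^2$ and $n^3a_i+i^2$ has three collinear points. The cups of the first are exactly the cups of $(a_i)$. The cups of the second are exactly the subsequences of $(a_i)$ with nondecreasing slopes.
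\end{lemma}
\begin{proof}
Let $i<j<l$. For $(a_i)$, the difference $s(j,l)-s(i,j)$ is zero or exceeds $1/n^2$ in absolute value. For $(i^2)$, it equals $l-i\in(0,n)$. So a nonzero difference keeps its sign, while a zero difference becomes negative in the first sequence and positive in the second.
\end{proof}

In Section~\ref{sec:alg} we therefore assume that no three points are collinear. This changes $\log(nW)$ by only a constant factor. As in~\cite{EG89}, index $i$ has the dual line $\ell_i(\theta)=i\theta-a_i$, and we think of $\theta$ as time. For $i<j$,
\begin{equation}\label{eq:dual}
\ell_j(\theta)-\ell_i(\theta)=(j-i)\bigl(\theta-s(i,j)\bigr),
\end{equation}
so $\ell_j$ overtakes $\ell_i$ at time $s(i,j)$. No three dual lines are concurrent.

\subsection{Bands and the Static Problem}

A \emph{band} is an open interval $I=(\alpha,\beta)$ whose endpoints are not among the slopes $s(i,j)$. An \emph{$I$-cup} is a cup whose consecutive slopes all lie in $I$; a single index is an $I$-cup. For $X\subseteq[n]$, let $K(I,X)$ be the largest size of an $I$-cup in $X$.

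Write $i\preceq j$ if $i=j$, or if $i<j$ and $s(i,j)\in I$. By averaging, $\preceq$ is transitive. In particular, any two elements $i\le j$ of an $I$-cup satisfy $i\preceq j$. By \eqref{eq:dual}, for $i\neq j$,
\begin{equation}\label{eq:dom}
i\preceq j\quad\Longleftrightarrow\quad \ell_i(\alpha)>\ell_j(\alpha)\ \text{ and }\ \ell_i(\beta)<\ell_j(\beta).
\end{equation}

\begin{definition}[$\Static$]
Given a band $I$, a set $X\subseteq[n]$, and labels $v:X\to\mathbb Z$, define the \emph{value} of an $I$-cup $i_1<\cdots<i_t$ in $X$ to be $v(i_1)+t-1$. The $\Static$ problem asks to compute, for every $j\in X$, the largest value $(T_{I,X}v)(j)$ of an $I$-cup in $X$ that ends at $j$.
\end{definition}

Suppose $\mu\in I$ is not a slope. An $I$-cup is exactly an $(\alpha,\mu)$-cup followed by a $(\mu,\beta)$-cup that starts at the last element of the first. Hence
\begin{equation}\label{eq:compose}
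T_{I,X}=T_{(\mu,\beta),X}\circ T_{(\alpha,\mu),X}.
\end{equation}
If $I$ contains all slopes and $v\equiv1$, then the largest entry of $T_{I,[n]}v$ is the size of a longest cup.

\subsection{Arithmetic Progressions}

\begin{definition}[$\kAP$]
Given a set $A$ of $n$ nonnegative integers of size $n^{O(1)}$, decide whether there are $a$ and $d\ne0$ with $a,a+d,\ldots,a+(k-1)d\in A$.
\end{definition}

We use the hypothesis in the following form; see~\cite{Fis26} for background.

\begin{conjecture}[$\kAP$ hypothesis]
There is no $\varepsilon>0$ such that $\kAP$ can be solved in $O(n^{2-\varepsilon})$ time for every fixed $k$.
\end{conjecture}

\section{Longest Convex Subsequence}\label{sec:alg}

We solve $\Static$ first for labels in a short range and then for arbitrary labels. We then reduce the full problem to small static instances.

\subsection{$\Static$ with Labels in a Short Range}

For each index and each value, we record the smallest possible last slope. Such tables are standard for increasing subsequences~\cite{Fre75} and appear for cups in~\cite{AB09}. We show that each layer of the table takes near-linear time.

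\begin{lemma}\label{lem:layers}
If all labels lie in an interval of length $D$, then $\Static$ can be solved in $O(|X|(D+K)\log n)$ time, where $K=K(I,X)$ need not be known in advance.
\end{lemma}
\begin{proof}
Let $\lambda$ be the smallest label. For $g\ge\lambda$, let $\tau_g(j)$ be the smallest last slope of an $I$-cup in $X$ that ends at $j$ and has value at least $g$. Here the last slope of a single index is $\alpha$, and $\tau_g(j)=\infty$ if there is no such cup. Then $\tau_\lambda\equiv\alpha$ and
\begin{equation}\label{eq:layer}
\tau_{g+1}(j)=
\begin{cases}
\alpha&\text{if }v(j)\ge g+1,\\
\min\{s(i,j): i\in X,\ i<j,\ \tau_g(i)<s(i,j)<\beta\}&\text{otherwise.}
\end{cases}
\end{equation}
The output for $j$ is the largest $g$ with $\tau_g(j)<\infty$. We stop at the first layer that is entirely $\infty$, which takes at most $D+K$ steps. It remains to compute $\tau_{g+1}$ from $\tau_g$ in $O(|X|\log n)$ time. We compute two candidates for each $j$, each of which is $\infty$ when undefined.

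\textbf{Candidate A.} Let $A(j)$ be the smallest $s(i,j)\in I$ over $i<j$ with $v(i)\ge g$. Equivalently, $A(j)$ is the first time in $I$ at which $\ell_j$ meets a line that has label at least $g$ and is above $\ell_j$ at time $\alpha$.

Scan the lines by decreasing height at $\alpha$. Keep on a stack the lower envelope over $I$ of the scanned lines with label at least $g$, with its leftmost piece on top. The next line $\ell_j$ starts below this concave envelope, so it meets the envelope at most once, and binary search finds $A(j)$. If $v(j)\ge g$, replace the part of the envelope before $A(j)$ by $\ell_j$. Each piece is popped at most once, so the scan takes $O(|X|\log n)$ time.

\textbf{Candidate B.} Sweep time from $\alpha$ to $\beta$, inserting $\ell_i$ at time $\tau_g(i)$. Whenever two present lines $\ell_i,\ell_j$ with $i<j$ cross, delete $\ell_j$ and let $B(j)$ be the current time. Crossings at a given time are processed before insertions at that time, and a line is inserted according to its height just afterwards.

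Every crossing deletes a line, so the present lines never change their vertical order and there are $O(|X|)$ events. A search tree for this order and a heap for the crossings of neighbors, as in~\cite{BO79}, give $O(|X|\log n)$ time.

\textbf{Correctness.} We claim that $\tau_{g+1}(j)=\min\{A(j),B(j)\}$ whenever $v(j)\le g$. Each finite candidate belongs to the set minimized in \eqref{eq:layer}, so neither is less than $\tau_{g+1}(j)$. For the other direction, suppose $\theta=\tau_{g+1}(j)=s(i,j)$ is finite, with $\tau_g(i)<\theta$. If $v(i)\ge g$, then $A(j)\le\theta$ and we are done.

Otherwise $g>\lambda$, and \eqref{eq:layer} gives $i'<i$ with $\tau_{g-1}(i')<s(i',i)=\tau_g(i)$. By averaging, $s(i',i)<s(i',j)<\theta$, so $\tau_g(j)\le s(i',j)<\theta$. Thus $\ell_i$ and $\ell_j$ are both inserted before $\theta$.

The line $\ell_j$ is not deleted before $\theta$, since $B(j)\ge\theta$. Suppose $\ell_i$ is deleted at some time $s(i'',i)<\theta$ by a line with $i''<i$. Then
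\[
\tau_g(i'')<s(i'',i)<s(i'',j)<\theta,
\]
which contradicts the minimality of $\theta$. So both lines are present just before $\theta$. No third line passes through their crossing, and hence $B(j)=\theta$.
\end{proof}

\subsection{$\Static$ with Arbitrary Labels}

The labels that arise in the full problem may range over all of $[n]$, so we need to remove the dependence on $D$.

\begin{theorem}\label{thm:static}
$\Static$ can be solved in $O(|X|\cdot K(I,X)\cdot\log n)$ time.
\end{theorem}
\begin{proof}
Compute $K=K(I,X)$ by applying Lemma~\ref{lem:layers} with all labels equal to $1$. Next compute the predictions
\[
P(b)=\max\{v(i): i\in X,\ i\preceq b\}\qquad(b\in X).
\]
By \eqref{eq:dom}, these are two-dimensional dominance maxima. Scanning by height at $\alpha$, with a prefix-maximum tree ordered by height at $\beta$, finds them in $O(|X|\log n)$ time.

Each index belongs to exactly two of the sets
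\[
Y_g=\{b\in X: gK\le P(b)<(g+2)K\}\qquad(g\in\mathbb Z).
\]
For every nonempty $Y_g$, apply Lemma~\ref{lem:layers} to $Y_g$ with labels $v_g(b)=\max\{v(b),(g-1)K\}$, and keep only the outputs that are at least $gK$. For each index, return the largest output kept. Since $v(b)\le P(b)$, the labels $v_g$ lie in $[(g-1)K,(g+2)K)$. The total time is therefore $O(\sum_g|Y_g|K\log n)=O(|X|K\log n)$.

\textbf{No output is too large.} A kept output from $Y_g$ equals $v_g(p)+t-1\ge gK$ for some $I$-cup that starts at $p$ and has size $t\le K$. So $v_g(p)>(g-1)K$, which implies $v_g(p)=v(p)$. The output is thus the value of this cup under the original labels.

\textbf{No output is too small.} Fix $q\in X$. Let $C$ be an $I$-cup of largest value ending at $q$, and let $p$ be its first element. Consider any $b\in C$. Since $p\preceq b$, we have $P(b)\ge v(p)$. Also $P(b)=v(i)$ for some $i\preceq b$, and transitivity gives $i\preceq q$. Hence $\{i,q\}$ is an $I$-cup ending at $q$ with value at least $P(b)$. By the choice of $C$,
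\[
v(p)\le P(b)\le v(p)+|C|-1\le v(p)+K-1.
\]
So $C\subseteq Y_g$ for $g=\lfloor v(p)/K\rfloor$. The output for $q$ from this set is at least $v(p)+|C|-1\ge gK$, and it is kept.
\end{proof}

\subsection{Reduction to Small Static Instances}

Let $m=\lceil n^{3/4}\rceil$. For a band $I=(\alpha,\beta)$ of width $h$ and a set $X$, define the \emph{cells}
\[
X_z=\{i\in X:(z-1)nh\le\ell_i(\alpha)<(z+1)nh\}\qquad(z\in\mathbb Z).
\]
Each index of $X$ lies in exactly two cells. A nonempty cell is \emph{light} if $|X_z|\le m$ and \emph{heavy} otherwise. The procedure $\Adv(I,X,v)$ works as follows.
\begin{enumerate}
\item Find the nonempty cells by sorting $X$ by height at $\alpha$.
\item For every light cell $X_z$, compute $T_{I,X_z}v$ using Theorem~\ref{thm:static}.
\item Let $X'$ be the union of the heavy cells and let $\mu$ be the midpoint of $I$. If $X'\ne\emptyset$, compute $v'=\Adv((\alpha,\mu),X',v)$ and then $v''=\Adv((\mu,\beta),X',v')$.
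\item For each index of $X$, return the largest of its values from step 2 and from $v''$.
\end{enumerate}

Let $\Lambda$ be the smallest power of two exceeding $2W+1$, and let $\eta$ be the largest power of two that is at most $1/(4n^3)$. The initial call has $X=[n]$, $v\equiv1$, and $I=(-\Lambda+\eta/2,\Lambda+\eta/2)$, which contains every slope.

\begin{lemma}\label{lem:correct}
The recursion has depth $O(\log(nW))$, and every call returns $T_{I,X}v$.
\end{lemma}
\begin{proof}
All widths are powers of two. Suppose that at width $h=\eta$ some cell contains $i<j<l$. By \eqref{eq:dual}, both $s(i,j)$ and $s(j,l)$ are within $2n\eta$ of $\alpha$, so they differ by at most $1/n^2$. This is impossible, because the three integer points are not collinear. So no cell of width $\eta$ is heavy, and the depth is at most $\log_2(2\Lambda/\eta)$.

Every endpoint that occurs is an odd multiple of $\eta/2$. Its reduced denominator exceeds $n$, so it is not a slope. All intervals in the recursion are therefore bands.

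We now use induction from the deepest calls. By \eqref{eq:compose}, $v''=T_{I,X'}v$. So every number returned is the value of an $I$-cup in $X$ ending at the relevant index. Conversely, let $C\subseteq X$ be an $I$-cup with first element $p$. For every other $b\in C$,
\[
0<\ell_p(\alpha)-\ell_b(\alpha)=(b-p)\bigl(s(p,b)-\alpha\bigr)<nh.
\]
Thus $C\subseteq X_z$ for $z=\lfloor\ell_p(\alpha)/(nh)\rfloor$. The value of $C$ is accounted for in step 2 if this cell is light, and in step 3 if it is heavy.
\end{proof}

The running time follows from two counting lemmas. The first uses the even spacing of the indices. It is a discrete form of C\'ordoba's bound on the overlap of tubes with separated directions~\cite{Cor77}.

\begin{lemma}\label{lem:size}
At each depth of the recursion, the sets $X$ of all calls have total size $O(n^2\log n/m)$.
\end{lemma}
\begin{proof}
The claim holds at the root. Fix a depth, and let $h$ be the common width of its bands. Their left endpoints are distinct points of a grid of spacing $h$.

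If $i<j$ lie in a common cell of the band starting at $\alpha$, then \eqref{eq:dual} gives $|\alpha-s(i,j)|<2nh/(j-i)$. This holds for at most $4n/(j-i)+1\le5n/(j-i)$ bands, and the pair lies in at most two cells of each. Summing over all cells at this depth,
\[
\sum\binom{|X_z|}{2}\le\sum_{i<j}\frac{10n}{j-i}=O(n^2\log n).
\]
A heavy cell has $\binom{|X_z|}2\ge m|X_z|/2$, so the heavy cells have total size $O(n^2\log n/m)$. The sets at the next depth have at most twice this total size.
\end{proof}

Let $K_0=\lceil2\sqrt n\rceil$, and call a cell $X_z$ of a band $I$ \emph{rich} if $K(I,X_z)\ge K_0$.

\begin{lemma}\label{lem:rich}
At each depth, the sum of $K(I,X_z)$ over all rich cells is at most $4n$.
\end{lemma}
\begin{proof}
We show that the cells with a given parity of $z$ contribute at most $2n$. Choose a longest $I$-cup in each such rich cell. Two chosen cups from the same band lie in disjoint cells. Two chosen cups from different bands cannot share two indices $i<j$, since $s(i,j)$ would lie in both bands. So any two chosen cups share at most one index.

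Take any $r\le K_0$ chosen cups, with total size $S\ge rK_0$. Their union has size at least $S-\binom r2\ge S/2$, and hence $S\le2n$. For $r=K_0$ this would contradict $K_0^2\ge4n$. So fewer than $K_0$ cups were chosen, and their total size is at most $2n$.
\end{proof}

\begin{theorem}\label{thm:main}
A longest convex subsequence of $n$ integers in $[-W,W]$ can be found deterministically in $O(n^{7/4}\log^2 n\cdot\log(nW))$ time. The same holds when consecutive slopes are allowed to be equal.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:generic} and make the initial call to $\Adv$. By Lemma~\ref{lem:correct}, its largest output is the optimal size.

Fix a depth. Treating rich and non-rich cells separately, Lemmas~\ref{lem:size} and~\ref{lem:rich} give
\begin{equation}\label{eq:total}
\sum_{\text{light cells}}|X_z|\cdot K(I,X_z)\le K_0\cdot O\Bigl(\frac{n^2\log n}{m}\Bigr)+4nm=O(n^{7/4}\log n).
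\end{equation}
By Theorem~\ref{thm:static}, step 2 takes $O(n^{7/4}\log^2n)$ time in total at this depth. By Lemma~\ref{lem:size}, the remaining work at this depth takes $O(n^2\log^2n/m)$ time. There are $O(\log(nW))$ depths.

To recover the subsequence, store with each entry of \eqref{eq:layer} a pointer to the entry or input label that produced it. The proof of Theorem~\ref{thm:static} shows that a kept output never traces back to a label that was raised. Following the pointers from the largest final output therefore gives a longest cup.
\end{proof}

\section{Hardness for Planar Point Sets}\label{sec:hard}

In this section, a cup is a sequence of planar points with strictly increasing abscissae and strictly increasing consecutive slopes. We reduce $\kAP$ to an intermediate problem about collinear points, and then reduce that problem to finding a long cup.

\subsection{From Progressions to Lines}

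\begin{definition}[$\Line_q$]
We are given a set $\Sigma$ of integers and a set $M$ of integer points on $q\ge2$ vertical lines, called columns. The slope between any two points in different columns is an integer. The problem asks whether some line with slope in $\Sigma$ contains a point of $M$ in every column.
\end{definition}

\begin{lemma}\label{lem:line}
For fixed $k\ge3$, $\kAP$ reduces in $O(n\log n)$ time to $O(\log n)$ instances of $\Line_{k-1}$, each of size $O(n)$ and with polynomially bounded numbers.
\end{lemma}
\begin{proof}
The first two terms of a nontrivial progression differ in some bit. For each bit position and bit value, let $A_0$ consist of the elements of $A$ with that value in that position. Let $A_1=A\setminus A_0$, and let $A_j=A$ for $j\ge2$. It suffices to decide whether there are $\sigma$ and $d$ with $\sigma+jd\in A_j$ for all $0\le j<k$.

Let $F=(k-1)!$ and $\Sigma=A_0$. For $1\le j<k$ and $a\in A_j$, put $(F/j,Fa/j)$ in $M$. This point lies on the line $y=\sigma x+Fd$ exactly when $a=\sigma+jd$. Finally, multiply all ordinates and all elements of $\Sigma$ by $F!$, which makes the slopes between columns integers.
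\end{proof}

\subsection{From Lines to Cups}

\begin{lemma}\label{lem:gadget}
Fix $q\ge2$ and $L\ge1$. Given a $\Line_q$ instance with $|M|+|\Sigma|\le n$ and polynomially bounded numbers, one can construct in $O(n^{1+1/L})$ time an integer $\Gamma$ and a set of $O(n^{1+1/L})$ points. The points have distinct abscissae and polynomially bounded integer coordinates. They contain a cup of size at least $\Gamma$ if and only if the instance is a yes-instance.
\end{lemma}
\begin{proof}
Let $B=\lceil n^{1/L}\rceil$ and $N=B^L=O(n)$. Pad $\Sigma$ with integers larger than every slope between points of $M$, so that it consists of $\sigma_0<\cdots<\sigma_{N-1}$. Let $V\ge2$ be a polynomially bounded integer that is at least every $|\sigma_u|+1$ and at least the absolute value of every coordinate in $M$. Set
\[
\delta=\frac1{8L+12},\qquad R=\frac{100V^2}{\delta},\qquad Z=4LNB+|M|+2,\qquad \Gamma=2Z+4L+N-1+q.
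\]

\textbf{Construction.} Move each $(x,y)\in M$ to $(x,y+\delta x^2/(2V))$. This changes every slope between columns by at most $\delta$, and it turns collinear points in distinct columns into a cup. The new ordinates have absolute value at most $2V$.

To the left of $M$ we place a \emph{cluster} $(t,u)$ for every level $0\le t\le L$ and every multiple $u$ of $B^t$ in $[0,N)$. Level $L$ has only the cluster $(L,0)$, which we call the \emph{anchor} and give $Z$ points. For $t<L$, let $c(t,u)=(u/B^t)\bmod B$, and give the cluster $2+c(t,u)B^t$ points.

The \emph{direction} of cluster $(t,u)$ is $\rho=\sigma_u-(2t+2)\delta$. Its points are
\[
\Bigl(x,\ \rho x-\delta\xi+\tfrac{\delta}{10}\xi^2\Bigr),\qquad x=-R^{t+1}+\xi,\qquad \xi=\tfrac1Z,\tfrac2Z,\ldots,
\]
with as many values of $\xi$ as the cluster has points. Note that $\xi\le1$, $|\rho|\le V$, and every point $(x,y)$ of the cluster has $|y-\rho x|\le1$. The levels appear from left to right in the order $L,L-1,\ldots,0$.

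To the right of $M$, place the mirror image under $x\mapsto-x$ of the same construction for the list $-\sigma_{N-1}<\cdots<-\sigma_0$. Each level below $L$ has at most $2NB$ points on each side. So at most $Z-2$ points lie outside the two anchors, and the total is $O(n^{1+1/L})$.

The left clusters have three properties, whose mirror images hold on the right.
\begin{enumerate}
\item[(a)] \emph{Cluster $(t,u)$ is a cup, and its slopes lie in $(\rho-\delta,\rho-0.8\delta)\subseteq(\sigma_u-\frac14,\sigma_u)$.} Indeed, the slope between parameters $\xi$ and $\xi'$ is $\rho-\delta+\delta(\xi+\xi')/10$.
\item[(b)] \emph{The slope from a point $(x,y)$ of a cluster to a point $(x',y')$ of a lower level or of $M$ is within $\delta/10$ of the direction $\rho$ of the first cluster.} The deviation is at most $(|y'-\rho x'|+1)/(x'-x)$, and $x'-x\ge R^{t+1}/2$, where $t$ is the level of the first cluster. We have $|y'-\rho x'|\le2VR^t+1$ for a lower level and $|y'-\rho x'|\le2V^2$ for $M$. In both cases the deviation is at most $8V^2/R<\delta/10$.
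\item[(c)] \emph{A segment between different clusters of one level is vertical or has slope greater than $V$ in absolute value.} The directions differ by at least $1$ and the abscissae by less than $1$, so the ordinates differ by at least $(R-1)-V-2>V$.
\end{enumerate}

\textbf{A line gives a long cup.} Suppose a line of slope $\sigma_i$ solves the instance. On the left, take all points of the clusters $(t,u_t)$, where $u_t=B^t\lfloor i/B^t\rfloor$ for $t=L,\ldots,0$. Their directions satisfy $\rho_{t-1}\ge\rho_t+2\delta$. By (a) and (b), these points form a cup, and the edge from this cup into $M$ has slope at most $\sigma_i-1.9\delta$. The numbers $c(t,u_t)$ for $t<L$ are the base-$B$ digits of $i$, so we have taken $Z+2L+i$ points.

Continue with the $q$ points of the line, whose slopes increase and are within $\delta$ of $\sigma_i$. Finish with the right clusters for the index $N-1-i$. The edge into them has slope at least $\sigma_i+1.9\delta$, and they contribute $Z+2L+N-1-i$ points. The result is a cup of size $\Gamma$.

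\textbf{A long cup gives a line.} Let $C$ be a cup of size at least $\Gamma$. Call a cluster \emph{used} if it contains at least two points of $C$. A cup that does not use both anchors has at most $1+Z+(Z-2)<2Z$ points, so $C$ uses both. By (a) and averaging, all slopes between points of $C$ outside the anchors lie in $(-V,V)$. By (c), $C$ meets at most one cluster of each level on each side.

List the used left clusters from left to right. By (a), their indices $u$ are nondecreasing. Let $i$ be the last of these indices. We claim that the sum of $c(t,u)B^t$ over the used left clusters with $t<L$ is at most $i$.

We show inductively that, after cluster $(t,u)$, the partial sum $S$ is a multiple of $B^t$ and is at most $u$. This holds at the anchor, where $S=0$. If the next used cluster is $(t',u')$, then $S$ is a multiple of $B^{t'+1}$ and $S\le u\le u'$. Therefore
\[
S\le B^{t'+1}\lfloor u'/B^{t'+1}\rfloor=u'-c(t',u')B^{t'},
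\]
which completes the induction.

A level with no used cluster contributes at most one point. So $C$ has at most $Z+2L+i$ points on the left, and one of its edges there has slope greater than $\sigma_i-\frac14$. Symmetrically, there is an $i'$ such that $C$ has at most $Z+2L+N-1-i'$ points on the right, and one of its edges there has slope less than $\sigma_{i'}+\frac14$. Convexity gives $i\le i'$, and
\[
\Gamma\le|C|\le2Z+4L+N-1-(i'-i)+|C\cap M|.
\]
Since $|C\cap M|\le q$, we get $i=i'$ and $|C\cap M|=q$. The slopes between the points of $C\cap M$ are then within $\frac14$ of $\sigma_i$. Before $M$ was moved, these slopes were integers within $\frac14+\delta<1$ of $\sigma_i$. They were therefore equal to $\sigma_i$, and the instance is a yes-instance.

\textbf{Integer coordinates and distinct abscissae.} Multiply all coordinates by a common denominator. They become integers of absolute value at most some $Q=n^{O(1)}$. Now apply the map $(x,y)\mapsto((2Q+1)x+y,\,y)$. It preserves the orientation of every triple and gives the points distinct abscissae, in lexicographic order. Every old cup remains a cup.

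A new cup is an old cup unless it has an edge that used to point vertically upward. Such an edge must be the last one, since no left turn can follow it. If the new cup has size at least $\Gamma$, then deleting its last point leaves an old cup of size at least $2Z$, which must end in the right anchor. No point of that anchor shared its abscissa with another point, so the last edge was not vertical. Hence the answer is unchanged.
\end{proof}

\begin{theorem}\label{thm:hard}
Suppose that, for some $\varepsilon>0$, a longest cup among $n$ points with distinct abscissae and polynomially bounded integer coordinates can be found in $O(n^{2-\varepsilon})$ time. Then $\kA P$ can be solved in $O(n^{2-\varepsilon/2})$ time for every fixed $k$. In particular, the $\kAP$ hypothesis fails.
\end{theorem}
\begin{proof}
We may assume $k\ge3$ and $\varepsilon\le1$. Fix $L>4/\varepsilon$. Lemmas~\ref{lem:line} and~\ref{lem:gadget} reduce $\kAP$ to $O(\log n)$ point sets of size $O(n^{1+1/L})$. Since $(1+1/L)(2-\varepsilon)<2-\varepsilon/2$, solving all of them takes $O(n^{2-\varepsilon/2})$ time.
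\end{proof}

\section{Applications}\label{sec:app}

\subsection{Distance to Convexity}

The \emph{distance to convexity} of $(a_i)$ is the least number of entries that must be replaced by arbitrary reals so that $2a_i\le a_{i-1}+a_{i+1}$ for all $1<i<n$. This is the distance used in property testing of convexity~\cite{PRR03}. It is also the optimal loss of convex regression when the loss counts outliers.

\begin{corollary}
The distance to convexity of $n$ polynomially bounded integers can be computed exactly in $O(n^{7/4}\log^3n)$ time.
\end{corollary}
\begin{proof}
The unchanged entries of any solution have nondecreasing slopes. Conversely, a subsequence with nondecreasing slopes extends to a convex sequence by linear interpolation and extrapolation. So the distance is $n$ minus the size of the longest such subsequence, which Theorem~\ref{thm:main} computes.
\end{proof}

\subsection{Unevenly Spaced Data}

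The algorithm also applies to sequences with missing entries. It remains truly subquadratic as long as the abscissae lie in a range of length $n^{3/2-\Omega(1)}$.

\begin{theorem}
Given $n$ points $(x_i,a_i)$ with integer coordinates, where $1\le x_1<\cdots<x_n\le U$ and $|a_i|\le W$, a longest cup can be found deterministically in $O(n^{5/4}U^{1/2}\log^2n\cdot\log(UW))$ time.
\end{theorem}
\begin{proof}
Use the slopes $(a_j-a_i)/(x_j-x_i)$ and the lines $\ell_i(\theta)=x_i\theta-a_i$. In Lemma~\ref{lem:generic}, use the ordinates $U^3a_i-x_i^2$. Replace $n$ by $U$ in the definitions of the cells and of $\eta$, so that Lemma~\ref{lem:correct} gives depth $O(\log(UW))$. Theorem~\ref{thm:static} and Lemma~\ref{lem:rich} do not use the spacing.

In Lemma~\ref{lem:size}, a pair $i<j$ now lies in at most $10U/(x_j-x_i)\le10U/(j-i)$ cells, so the total size at each depth is $O(nU\log n/m)$. With $m=\lceil n^{1/4}U^{1/2}\rceil$, the sum in \eqref{eq:total} is $O(n^{5/4}U^{1/2}\log n)$. The rest of the proof of Theorem~\ref{thm:main} is unchanged.
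\end{proof}

\end{document}
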